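\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{thmdefn}[thm]{Theorem-Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newtheorem{problem}[thm]{Problem}
\newtheorem{step}{Step}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Fr}{\operatorname{Fr}}

\title[Almost nef subbundles of tangent bundles]
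{Almost nef subbundles of tangent bundles and\\ rationally connected fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We remove the integrability hypothesis from Iwai's structure theorem for almost nef regular foliations.
If $\cF$ is an almost nef subbundle of the tangent bundle of a smooth projective variety $X$, then there is a smooth morphism $f:X\to Y$ with rationally connected fibers such that the positive part $\cF^+$ generates $T_{X/Y}$ under Lie brackets at every point, and $\cF/\cF^+$ is the pullback of a numerically flat bundle.
The fibers of $f$ are the classes of points joined by chains of rational curves tangent to $\cF$.
For an arbitrary almost nef saturated subsheaf, we determine the open set on which such a fibration exists.
Both results come from a theorem on distributions that are ample on a covering family of curves.
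\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Positivity of the tangent bundle leaves little freedom to a smooth projective variety $X$.
Mori \cite{Mor79} proved that ampleness of $T_X$ characterizes projective space.
The nef case was analysed by Campana--Peternell \cite{CP91} and Demailly--Peternell--Schneider \cite{DPS94}, and the pseudo-effective case by Hosono--Iwai--Matsumura \cite{HIM22}.

Often a positive subsheaf of $T_X$ is enough.
An ample subsheaf forces $X\cong\PP^n$ by \cite{AW01} and \cite{Liu19}, and a strictly nef locally free subsheaf makes $X$ a projective bundle by \cite{LOY20}.
These theorems do not ask the subsheaf to be closed under the Lie bracket.
For weaker kinds of positivity, Peternell raised the following problem.

\begin{problem}[{see \cite[Problem 1.1]{Iwa20}}]\label{prob}
Describe $X$ when $T_X$ has a locally free or reflexive subsheaf $\cF$ that is nef, pseudo-effective or almost nef.
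\end{problem}

The last condition is the weakest of the three.
Iwai \cite[Theorem 1.2]{Iwa20} solved the problem when $\cF$ is an almost nef subbundle \emph{closed under the Lie bracket}: such an $\cF$ is the pullback of a numerically flat regular foliation by a smooth morphism with rationally connected fibers.
Ou \cite{Ou21} obtained a similar description of regular foliations with nef anticanonical class, and Ghosh--Kov\'acs \cite{GK26} recently used almost nef regular foliations to characterize products of projective spaces and quadrics.
Iwai's proof needs integrability twice, first for the algebraicity of leaves \cite{BM16,CP19} and then for Reeb stability \cite{Hor07}.

Our main result requires no integrability.
An almost nef bundle $\cF$ has a canonical generically ample subbundle $\cF^+$ with numerically flat quotient, called its positive part (see Theorem-Definition \ref{pos}).

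\begin{thm}[= Theorem \ref{sub} and Corollary \ref{cases}]\label{main}
Let $X$ be a smooth complex projective variety of dimension $n$, and let $\cF\subset T_X$ be an almost nef subbundle of rank $r$ with $c_1(\cF)\neq0$.
Then there are a smooth morphism $f:X\to Y$ onto a smooth projective variety with rationally connected fibers, a numerically flat bundle $\cG$ on $Y$, and a map $\rho:\cG\to T_Y$, which fit into a commutative diagram with exact rows
\begin{equation}\label{diag}
\vcenter{\xymatrix@C=22pt@R=18pt{
0\ar[r]&\cF^+\ar[r]\ar[d]&\cF\ar[r]\ar[d]&f^*\cG\ar[r]\ar[d]^{f^*\rho}&0\\
0\ar[r]&T_{X/Y}\ar[r]&T_X\ar[r]&f^*T_Y\ar[r]&0}}
\end{equation}
and have the following properties.
\begin{itemize}
\item[(a)] Local sections of $\cF^+$ and their iterated brackets span $T_{X/Y}$ at every point of $X$.
\item[(b)] Two points lie on the same fiber of $f$ if and only if they are joined by a chain of rational curves tangent to $\cF$.
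\end{itemize}
In addition:
\begin{enumerate}
\item If $\cF$ is integrable, then $\cF^+=T_{X/Y}$, $\rho$ embeds $\cG$ as a regular foliation, and $\cF=f^{-1}\cG$.
\item $T_{X/Y}$ is almost nef. If $\cF$ is nef, then $T_{X/Y}$ is nef and all fibers are Fano.
\item If $\cF$ is V-big, then $\cF=T_{X/Y}$ and all fibers are isomorphic to $\PP^r$.
\item If $\cF$ is nef and V-big, then $X\cong\PP^n$.
\end{enumerate}
\end{thm}

Statement (1) is Iwai's structure theorem.
In general $\cF$ need not contain $T_{X/Y}$, the fibers need not be homogeneous, and $\rho(\cG)$ need not be integrable (see Section \ref{examples}).
The main content is that (a) and (b) hold at \emph{every} point, although almost nefness says nothing about curves in special position.
One feature of the integrable case is left open.
We prove that $\rho$ embeds $\cG$ as a subbundle when the fibers have nonzero topological Euler characteristic or dimension at most three (Proposition \ref{inj}), but we do not prove this in general.

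If $\cF$ is not a subbundle, there may be no smooth fibration at all.
The next theorem locates the failure exactly.
Since saturation preserves almost nefness \cite[Theorem 2.17]{Iwa20}, it can be applied to the saturation of any subsheaf in Problem \ref{prob}.

\begin{thm}[= Theorem \ref{sat}]\label{main2}
Let $\cF\subset T_X$ be an almost nef saturated subsheaf with $c_1(\cF)\ne0$.
Let $X^\circ$ be the set of points that cannot be joined to $\Sing\cF$ by a chain of rational curves tangent to $\cF^+$.
Then $X^\circ$ is Zariski open.
If it is nonempty, it carries a smooth projective morphism $f:X^\circ\to Y^\circ$ with rationally connected fibers such that $\cF^+$ generates $T_{X^\circ/Y^\circ}$ under brackets at every point and $(\cF/\cF^+)|_{X^\circ}$ is pulled back from $Y^\circ$.
\end{thm}

Both theorems rest on a statement in which almost nefness does not appear.
For subbundles it reads as follows.

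\begin{thm}[= Theorem \ref{core} with $S=\emptyset$]\label{main3}
Let $\cD\subset T_X$ be a nonzero subbundle that is ample on a covering family of curves.
Then the Lie closure of $\cD$ equals $T_{X/Y}$ for a smooth morphism $f:X\to Y$ between smooth projective varieties.
Any two points of any fiber of $f$ are joined by a chain of rational curves tangent to $\cD$.
\end{thm}

For integrable $\cD$ this is due to Bogomolov--McQuillan \cite{BM16} and Kebekus--Sol\'a Conde--Toma \cite{KST07}, who need only one curve; see also \cite[Corollary 2.11]{Hor07}.
Without integrability, their results show that a general leaf of the Lie closure has rationally connected closure.
They do not show that the Lie closure is a subbundle.

To prove that it is, we connect the points of a general leaf by rational curves tangent to $\cD$ itself.
Tangency survives specialization, and a tangent curve cannot leave an orbit of the Lie closure, so no orbit can have smaller dimension than the general one.
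The curves come from the method of Mori and Miyaoka \cite{Mor79,MM86,Miy87}.
A map that factors through Frobenius is tangent to every distribution, and the Cartier isomorphism bounds the obstructions to its tangent deformations independently of the characteristic.
We then break off many rational tails at once, an idea used by Jovinelly--Lehmann--Riedl \cite[Lemma 2.1]{JLR25}, and we arrange that these tails leave a prescribed open set.

\section{Preliminaries}

The ground field is $\mathbb C$, except where positive characteristic is explicitly introduced.
We fix a smooth projective variety $X$ of dimension $n$ and an ample line bundle $H$; degrees of curves are taken with respect to $H$.
Chern classes have real coefficients.
We use the following standard facts, for which see \cite[Chapter IV]{Kol96} and \cite[Chapter 4]{Deb01}.
A smooth projective rationally chain connected variety $F$ is rationally connected and simply connected, and $H^0(F,\Omega_F)=H^1(F,\cO_F)=0$.
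Rational connectedness is an open condition in smooth projective families.

\subsection{Distributions and tangent curves}

A \emph{distribution} is a saturated subsheaf $\cD\subset T_X$.
The locus $\Sing\cD$ where it is not a subbundle has codimension at least two.
Put $\cD^\perp:=(T_X/\cD)^\vee\subset\Omega_X$.

\begin{defn}
A morphism $u:C\to X$ from a smooth curve is \emph{tangent} to $\cD$ if $u^*\cD^\perp\to\Omega_C$ is zero.
A morphism from a nodal curve is tangent if its restriction to the smooth locus is.
\end{defn}

Outside $\Sing\cD$ this means that $du(T_C)\subset u^*\cD$.
The definition and the next lemma involve only the map $\cD^\perp\to\Omega_X$, and they are valid over any algebraically closed field.

\begin{lem}\label{limit}
Let $\mathcal C\to B$ be a flat family of nodal curves over a smooth curve, let $0\in B$, and let $\Phi:\mathcal C\to X$ be a morphism.
If $\Phi|_{\mathcal C_t}$ is tangent to $\cD$ for all $t\neq0$, then so is $\Phi|_{\mathcal C_0}$.
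\end{lem}

\begin{proof}
The smooth locus of $\mathcal C\to B$ is a smooth surface on which $\Omega_{\mathcal C/B}$ is invertible.
There the map $\Phi^*\cD^\perp\to\Omega_{\mathcal C/B}$ vanishes at a dense set of points, hence identically.
\end{proof}

Thus the tangent stable maps of genus zero and degree at most $\delta$ form a proper family.
Let $R_\delta\subset X\times X$ be the closed set of pairs lying on the image of such a map, together with the diagonal.
We write $x\sim y$ if $(x,y)\in R_\delta$ for some $\delta$.
This is the equivalence relation of being joined by a chain of tangent rational curves.
Campana's quotient theorem, applied to this family, gives the following.

\begin{thm}[{\cite{Cam81}, \cite[Theorem IV.4.16]{Kol96}}]\label{quot}
For each $\delta$ there are a dense open set $U\subset X$ and a proper surjective morphism $q:U\to V$ each of whose fibers is a full class of the equivalence relation on $X$ generated by $R_\delta$.
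\end{thm}

\subsection{Lie closures and orbits}

Put $\cL_0=0$ and $\cL_1=\cD$, and let $\cL_{j+1}$ be the $\cO_X$-module generated by $\cL_j$ and $[\cD,\cL_j]$.
This chain stabilizes at a coherent subsheaf $\cL\subset T_X$ closed under brackets, the \emph{Lie closure} of $\cD$.
We do not saturate $\cL$.
Let $\cL(x)\subset T_xX$ be the space of values of its local sections at $x$.
Then $\dim\cL(x)\le\rk\cL$, with equality exactly where $\cL$ is a subbundle.

Let $S\supset\Sing\cD$ be a closed subset.
The \emph{orbit} $O_x$ of $x\in X\setminus S$ is the set of points reached from $x$ inside $X\setminus S$ by composing flows of local holomorphic sections of $\cL$.
By the orbit theorem \cite{Nag66,Sus73}, $O_x$ is a connected, second countable, immersed complex submanifold with $T_yO_x=\cL(y)$ for all $y\in O_x$.

\begin{lem}\label{orbit}
If $C$ is a connected smooth curve and $u:C\to X\setminus S$ is tangent to $\cD$, then $u(C)$ lies in one orbit.
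\end{lem}

\begin{proof}
Locally $u'(z)=\sum_j a_j(z)\,\xi_j(u(z))$, where the $\xi_j$ form a frame of $\cD$ and the $a_j$ are holomorphic.
The fields $\xi_j$ are tangent to every orbit.
By uniqueness for this differential equation, the preimage of each orbit is open in $C$.
\end{proof}

\begin{lem}\label{lie}
Suppose that $\cD$ and $\cL$ are subbundles, and let $u:C\to X$ be a morphism from a smooth projective curve.
If $u^*\cD$ is nef (resp.\ ample), then so is $u^*\cL$.
\end{lem}

\begin{proof}
The bracket induces linear surjections $\cD\otimes(\cL_j/\cL_{j-1})\to\cL_{j+1}/\cL_j$, so $\cL_j/\cL_{j-1}$ is a quotient of $\cD^{\otimes j}$.
Let $E$ be the last quotient in the Harder--Narasimhan filtration of $u^*\cL$, and let $j$ be minimal such that $u^*\cL_j\to E$ is nonzero.
This map factors through $u^*(\cL_j/\cL_{j-1})$, which gives a nonzero map $u^*\cD^{\otimes j}\to E$.
As $E$ is semistable, its slope is nonnegative (resp.\ positive).
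\end{proof}

\subsection{Positive parts of almost nef sheaves}

We follow the terminology of \cite[Section 2.4]{Iwa20}.
A torsion-free sheaf is \emph{almost nef} if it is nef on every curve not contained in a certain countable union of proper subvarieties.
It is \emph{generically ample} if it is ample on a general complete intersection curve of sufficiently high degree, for any choice of ample divisors.
A bundle is \emph{numerically flat} if it is nef and $c_1=0$.
Such a bundle is an iterated extension of unitary flat bundles \cite[Theorem 1.18]{DPS94}, so it is trivial on a rationally connected manifold.
For a V-big bundle $\cF$ we only need one immediate consequence of the definition: $\Sym^a\cF\otimes A^{-1}$ is generically globally generated for some $a>0$ and some ample $A$.

\begin{thmdefn}[{\cite[Lemma 3.1 and Proposition 2.16]{Iwa20}}]\label{pos}
Let $\cF$ be an almost nef reflexive sheaf.
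There is a canonical generically surjective map $\cF\to\cQ$ to a numerically flat bundle whose kernel $\cF^+$ is zero or generically ample.
We call $\cF^+$ the \emph{positive part} of $\cF$.
\end{thmdefn}

\begin{lem}\label{poslem}
Let $\cF\subset T_X$ be an almost nef distribution, and put $S=\Sing\cF$.
Then $\cF\to\cQ$ is surjective on $X\setminus S$.
Hence $\cF^+$ is a distribution with $\Sing\cF^+\subset S$, and it is nonzero if $c_1(\cF)\neq0$.
Moreover, $\cF^+$ is nef on every complete curve in $X\setminus S$ on which $\cF$ is nef.
\end{lem}

\begin{proof}
A very general complete intersection curve $C$ through a given point of $X\setminus S$ avoids $S$.
The image of $\cF|_C\to\cQ|_C$ is nef and of full rank in a bundle of degree zero, so it is all of $\cQ|_C$.
This proves the first two sentences.
For the last one, let $E$ be a quotient bundle of $\cF^+$ on the normalization of the curve.
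Then some extension of $\cQ$ by $E$ is a quotient of $\cF$, so $\deg E\ge0$.
\end{proof}

\section{Bend-and-break for tangent curves}

\subsection{Tangent deformations of inseparable maps}

In this subsection $k$ is an algebraically closed field of characteristic $p>0$.
Let $W$ be a smooth quasi-projective variety over $k$, let $\cD\subset T_W$ be a subbundle, and put $\cN=T_W/\cD$.
Let $v:C\to W$ be a morphism from a smooth projective curve, let $\Fr:C'\to C$ be the $k$-linear Frobenius, and put $u_0=v\circ\Fr$.

Let $M\subset\operatorname{Hom}(C',W)$ be the closed subscheme whose $T$-points are the maps $u:C'\times T\to W$ for which $u^*\cD^\perp\to\Omega_{C'\times T/T}$ vanishes.
Since $du_0=0$, we have $u_0\in M$.

\begin{lem}\label{def}
The subspace $T_{u_0}M\subset H^0(C',u_0^*T_W)$ contains $H^0(C',u_0^*\cD)$, and
$$
\dim_{u_0}M\ \ge\ \dim T_{u_0}M-h^1(C',u_0^*\cD)-\kappa,
$$
where $\kappa:=h^1(C,v^*\cN)+h^0(C,\Omega_C\otimes v^*\cN)$.
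\end{lem}

\begin{proof}
A Frobenius pullback $\Fr^*E$ has a canonical connection $\nabla$, for which sections pulled back from $C$ are horizontal.
Consider the complex in degrees $0$ and $1$
$$
K^\bullet=\bigl[\,u_0^*T_W\xrightarrow{\ D\ }\Omega_{C'}\otimes u_0^*\cN\,\bigr],
$$
where $D$ is $\nabla$ followed by the projection to $\cN$.

Let $R'\to R$ be a small extension of local Artin $k$-algebras with kernel $I$, and let $u\in M(R)$ be a deformation of $u_0$.
Lift $u$ to maps $u_\alpha$ over $R'$ on the members $C'_\alpha$ of an affine open cover.
The map $u_\alpha^*\cD^\perp\to\Omega_{C'_\alpha}\otimes R'$ vanishes modulo $I$, so it is a section $\omega_\alpha$ of $\Omega_{C'}\otimes u_0^*\cN\otimes I$.

If $u_\alpha$ is modified by a section $t$ of $u_0^*T_W\otimes I$, then $\omega_\alpha$ changes by $Dt$.
Indeed, take local coordinates $y_i$ on $W$ and a section $\vartheta=\sum a_i\,dy_i$ of $\cD^\perp$.
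Then $u_\alpha^*\vartheta$ changes by
$$
\sum_i a_i(u_0)\,dt_i+\sum_{i,j}\frac{\partial a_i}{\partial y_j}(u_0)\,t_j\,d(y_i\circ u_0),
$$
and the second sum is zero because $du_0=0$.

Hence $(u_\alpha-u_\beta,\ \omega_\alpha)$ is a \v Cech $1$-cocycle of $K^\bullet\otimes I$.
Its class is independent of the choices and functorial in the extension, and it vanishes exactly when $u$ lifts to $M(R')$.
The same computation shows that $T_{u_0}M=\mathbb H^0(K^\bullet)$.
By the standard estimate for a deformation problem with an obstruction space (as in \cite[Proposition 3]{Mor79} or \cite[Section I.2]{Kol96}),
$$
\dim_{u_0}M\ge\dim\mathbb H^0(K^\bullet)-\dim\mathbb H^1(K^\bullet).
$$

The connection $\nabla$ preserves $u_0^*\cD$.
So $u_0^*\cD$, placed in degree zero, is a subcomplex of $K^\bullet$, and the quotient is the de Rham complex of $(\Fr^*v^*\cN,\nabla)$.
The direct image of this quotient on $C$ is
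$$
v^*\cN\otimes[\,\Fr_*\cO_{C'}\to\Fr_*\Omega_{C'}\,].
$$
By the Cartier isomorphism \cite[Theorem 7.2]{Kat70}, its cohomology sheaves are $v^*\cN$ and $v^*\cN\otimes\Omega_C$.
Its first hypercohomology therefore has dimension at most $\kappa$, and both assertions follow.
\end{proof}

\subsection{Open sets that contain their tangent rational curves}

We return to $\mathbb C$.
Let $\cD\subset T_X$ be a nonzero distribution, and let $S\supset\Sing\cD$ be closed.

\begin{prop}\label{bb}
Let $v:C\to X\setminus S$ be a nonconstant morphism from a smooth projective curve such that $\Sym^m(v^*\cD)\otimes v^*H^{-1}$ is globally generated for some $m>0$.
Put $\delta=m(n+3)$.
Let $U\subset X\setminus S$ be a Zariski open set with the following property.
\begin{itemize}
\item[$(*)$] If a morphism $\PP^1\to X$ of degree at most $\delta$ is tangent to $\cD$ and its image meets $U$, then its image lies in $U$.
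\end{itemize}
Then for every regular function $\phi$ on $U$, the form $d\phi|_\cD$ vanishes at each point of $v(C)\cap U$.
\end{prop}

\begin{proof}
Suppose that $d\phi|_\cD$ is nonzero at $v(c)\in U$.
Let $g$ be the genus of $C$ and $d$ the degree of $v$.
Using the polar divisor of $\phi$, write $\phi=s_1/s_0$, where $s_0,s_1$ are sections of a line bundle $A$ on $X$ and $s_0$ has no zero on $U$.
We reach a contradiction in four steps.

\setcounter{step}{0}
\begin{step}[Reduction modulo $p$]
Spread all the data, including the map $\cD^\perp\to\Omega_X$, over a finitely generated subring $R\subset\mathbb C$.
Tangent morphisms $\PP^1\to X$ of degree at most $\delta$ form a scheme of finite type over $R$.
Those meeting both $U$ and its complement form a constructible subset, which has no point over the generic point of $\operatorname{Spec}R$.
After localizing $R$, property $(*)$ thus holds on every geometric fiber.

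We may also assume that the other hypotheses, and the nonvanishing of $d\phi|_\cD$ at $v(c)$, hold on every geometric fiber, and that the number $\kappa$ of Lemma \ref{def} is the same on all of them.
We pass to a geometric fiber over a field $k$ of characteristic $p$, with $p$ large in terms of $n,m,g,d,\kappa$.
We keep the same notation and apply the previous subsection to $W=X\setminus S$.
The map $u_0=v\circ\Fr$ has degree $pd$, and $C'$ has genus $g$.
\end{step}

\begin{step}[Many tangent deformations change $\phi\circ u$]
Let $c'\in C'$ be the point over $c$, and put $\ell=\lfloor pd/m\rfloor-2g>0$.
If $E$ is a quotient line bundle of $u_0^*\cD$, then $E^m\otimes u_0^*H^{-1}$ is globally generated, so $\deg E\ge pd/m$.
Serre duality gives
$$
H^1(C',u_0^*\cD(-jc'))=0\qquad(0\le j\le\ell).
$$
So global sections of $u_0^*\cD$ take arbitrary values modulo $\mathfrak m_{c'}^{\ell}$.
Since $d\phi:u_0^*\cD\to\cO_{C'}$ is surjective near $c'$, the linear map
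$$
\lambda:T_{u_0}M\to k(C'),\qquad t\mapsto d\phi(t),
$$
has rank at least $\ell$.

Let $Z\subset M$ be a reduced locally closed subscheme through $u_0$ such that $\phi\circ u=\phi\circ u_0$ as rational functions for all $u\in Z$.
This identity holds on a neighborhood of $(c',u_0)$ in the reduced scheme $C'\times Z$, so $T_{u_0}Z\subset\ker\lambda$.
By Lemma \ref{def},
\begin{equation}\label{fiber}
\dim_{u_0}Z\le\dim T_{u_0}M-\ell\le\dim_{u_0}M+\kappa-\ell .
\end{equation}
\end{step}

\begin{step}[A limit with many base points]
Put $b=\lceil pd/\delta\rceil$.
As $\delta=m(n+3)$ and $p$ is large,
\begin{equation}\label{count}
\ell-\kappa-g\ge(n+2)b .
\end{equation}
Choose distinct points $c_1,\dots,c_b\in u_0^{-1}(U)$, and put $L=u_0^*A$.
Consider the morphism
$$
M\to X^b\times\operatorname{Pic}(C'),\qquad u\mapsto(u(c_1),\dots,u(c_b),u^*A).
$$
Its fiber through $u_0$ has a reduced irreducible component $T\ni u_0$ with $\dim T\ge\dim_{u_0}M-nb-g$.

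Let $P$ be the projective space of lines in $H^0(C',L)^{\oplus2}$.
By the seesaw theorem, $u\mapsto[u^*s_0:u^*s_1]$ defines a morphism $\gamma:T\to P$.
The rational function $\phi\circ u$ is determined by $\gamma(u)$, so \eqref{fiber} applies to the fiber of $\gamma$ through $u_0$.
With \eqref{count} we get
$$
\dim\overline{\gamma(T)}\ge\ell-\kappa-nb-g\ge2b .
$$
The pairs of sections that both vanish at all the $c_j$ form a linear subspace of $P$ of codimension at most $2b$.
So this subspace contains a point $\xi$ of $\overline{\gamma(T)}$.

Choose a smooth pointed curve $(B,0)$ and a morphism $B\setminus\{0\}\to T$, $t\mapsto u_t$, such that $\gamma(u_t)$ tends to $\xi$.
After shrinking $B$, there are sections $\sigma_0,\sigma_1$ of the pullback of $L$ to $C'\times B$ which represent $\gamma(u_t)$ on $C'\times\{t\}$ for $t\neq0$, and represent $\xi$ on $C'\times\{0\}$.
In particular, they do not both vanish identically on $C'\times\{0\}$, and both vanish at every point $(c_j,0)$.
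\end{step}

\begin{step}[A rational tail of small degree]
Regard $(\mathrm{id},u_t):C'\to C'\times X$ as a stable map with marked points $c_1,\dots,c_b$.
After a finite base change, this family extends over $0$ as a family of stable maps \cite{AO01}.
We obtain a flat family of nodal curves $\mathcal C\to B$, a morphism $\Phi:\mathcal C\to X$, and a proper birational morphism $\pi:\mathcal C\to C'\times B$ which is an isomorphism over $B\setminus\{0\}$.
The curve $\mathcal C_0$ has arithmetic genus $g$, so it consists of $C'$ and trees of smooth rational curves contracted by $\pi$.

The fibers $\Gamma_j=\pi^{-1}(c_j,0)$ are connected and pairwise disjoint.
Each $\Gamma_j$ contains the $j$-th marked point, which $\Phi$ sends to $u_0(c_j)\in U$.
Since $\Phi|_{\mathcal C_0}$ has degree $pd$, some $\Gamma_j$ has total degree at most $pd/b\le\delta$.
Its components are tangent to $\cD$ by Lemma \ref{limit}.
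Applying $(*)$ to one component after another gives $\Phi(\Gamma_j)\subset U$.

Hence $z=(c_j,0)$ has an open neighborhood $B'\subset C'\times B$ with $\Phi(\pi^{-1}(B'))\subset U$.
As $B'$ is normal, $\phi\circ\Phi$ descends to a regular function $\psi$ on $B'$, and $\sigma_1=\psi\sigma_0$ there.
Since $s_0$ has no zero on $U$, the zeros of $\sigma_0$ in $B'$ lie on $C'\times\{0\}$.
But $\sigma_0(z)=0$, and the zero set of $\sigma_0$ has pure dimension one.
So $\sigma_0$ vanishes along $C'\times\{0\}$, and then so does $\sigma_1$.
This contradicts Step 3.\qedhere
\end{step}
\end{proof}

\section{Distributions that are ample on a covering family}

Let $\cD\subset T_X$ be a nonzero distribution, and let $S\supset\Sing\cD$ be closed.
We say that $\cD$ is \emph{ample on a covering family of curves in $X\setminus S$} if there are a family $\mathcal C\to B$ of smooth projective curves over a variety and a dominant morphism $\mathcal C\to X\setminus S$ such that the pullback of $\cD$ is ample on each fiber.
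This holds if $\cD$ is generically ample and $\operatorname{codim}S\ge2$.

\begin{thm}\label{core}
Suppose that $\cD$ is ample on a covering family of curves in $X\setminus S$, and let $\cL$ be its Lie closure.
Put
$$
X^\circ=\{x\in X: x\not\sim s\text{ for all }s\in S\}.
$$
Then $X^\circ$ is Zariski open.
If it is nonempty, there is a smooth projective morphism $f:X^\circ\to Y^\circ$ onto a smooth quasi-projective variety such that $\cL|_{X^\circ}=T_{X^\circ/Y^\circ}$.
The fibers of $f$ are rationally connected, and they are the $\sim$-classes in $X^\circ$.
If $S=\emptyset$, then $X^\circ=X$ and $Y^\circ$ is projective.
\end{thm}

The set $X^\circ$ does not depend on which curves inside $S$ are called tangent, since a chain can be cut where it first meets $S$.

\begin{proof}
We may assume that $X^\circ\ne\emptyset$.
Put $e=\rk\cL$.

\setcounter{step}{0}
\begin{step}[Every $\sim$-class contains a projective variety of dimension at least $e$]
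Choose $m$ such that $\Sym^m\cD\otimes H^{-1}$ is globally generated on the generic member of the covering family.
After shrinking $B$, this holds on all members.
Put $\delta=m(n+3)$, and let $q:U\to V$ be as in Theorem \ref{quot}.

The complement of $X^\circ$ is the union of the closed sets $\operatorname{pr}_1(R_\epsilon\cap(X\times S))$ for $\epsilon\in\mathbb N$, and none of them equals $X$.
So $X^\circ$ meets $U$, and some fiber of $q$ avoids $S$.
Since $q$ is proper, we may shrink $V$ so that $U\cap S=\emptyset$, $V$ is smooth and affine, and $q$ is smooth.

The fibers of $q$ are full classes for $R_\delta$, so $U$ has property $(*)$.
We apply Proposition \ref{bb} to the members of the covering family and to the functions pulled back from $V$.
It shows that $dq|_\cD$ vanishes at a dense set of points, hence on $U$.
Therefore $\cL|_U\subset\ker dq$, and the fibers of $q$ have dimension at least $e$.

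The variety $U\times_VU$ is irreducible of dimension at least $n+e$, and it is covered by the countably many closed sets $R_\epsilon$.
So its closure $R\subset X\times X$ is contained in one of them.
Every fiber of the surjection $\operatorname{pr}_1:R\to X$ has dimension at least $e$, and the fiber over $x$ consists of points equivalent to $x$.
\end{step}

\begin{step}[Classes in $X^\circ$ are compact leaves]
Let $x\in X^\circ$, let $[x]$ be its class, and let $F\subset[x]$ be an irreducible projective variety of dimension at least $e$.
All chains of tangent rational curves starting at $x$ avoid $S$.
By Lemma \ref{orbit},
$$
F\subset[x]\subset O_x,\qquad \dim O_x=\dim\cL(x)\le e .
$$
The orbit $O_x$ is a countable union of compact sets, each lying in an open piece of $O_x$ that is embedded in $X$.
By Baire's theorem, one such piece contains a nonempty Euclidean open subset of $F_{\rm reg}$.
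Hence $\dim F=\dim O_x=e$, and sections of $\cL$ are tangent to $F$ along this open subset.

As $F$ is irreducible, sections of $\cL$ preserve the ideal of $F$.
Their flows therefore preserve both $F$ and its singular locus.
It follows that $F=[x]=O_x$ and that $F$ is smooth.
So $F$ is rationally connected.
Moreover $\dim\cL(y)=e$ for all $y\in F$, so $\cL$ is a regular foliation near $F$ and has $F$ as a leaf.
\end{step}

\begin{step}[The family of leaves]
Let $X'\subset X\setminus S$ be the open set on which $\cL$ is a subbundle.
Let $Y^\circ\subset\operatorname{Hilb}(X)$ be the set of projective rationally connected leaves of $\cL|_{X'}$.

For $[F]\in Y^\circ$, the normal bundle $(T_X/\cL)|_F$ carries Bott's flat connection, so it is trivial.
Since $H^1(F,\cO_F)=0$, the Hilbert scheme is smooth at $[F]$, and the evaluation map from the universal family is \'etale along $F$.
All members $F'$ in a Zariski neighborhood of $[F]$ are smooth, rationally connected and contained in $X'$.
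By semicontinuity, we may also assume that
$$
H^0\bigl(F',\Omega_{F'}\otimes(T_X/\cL)|_{F'}\bigr)=0 .
$$
Then $T_{F'}\to(T_X/\cL)|_{F'}$ is zero, so $F'$ is a leaf.
Thus $Y^\circ$ is open in $\operatorname{Hilb}(X)$ and smooth.

Distinct leaves are disjoint.
So the evaluation map from the universal family over $Y^\circ$ is \'etale and injective, hence an open immersion into $X$.
Its image contains $X^\circ$ by Step 2.
Conversely, let $[F]\in Y^\circ$ and let $u:\PP^1\to X$ be tangent to $\cD$.
The set $u^{-1}(F)$ is closed, and it is open by Lemma \ref{orbit}.
So no chain can leave $F$, and $F\subset X^\circ$.

Hence the universal family is isomorphic to $X^\circ$, and its projection to $Y^\circ$ is the required morphism.
If $S=\emptyset$, then $X^\circ=X$, so $Y^\circ$ is complete.\qedhere
\end{step}
\end{proof}

\begin{rem}\label{maximal}
The open set $X^\circ$ is as large as possible.
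Suppose that an open set $U\subset X\setminus S$ has a proper morphism $h$ with $dh|_\cD=0$.
A tangent rational curve meeting $U$ is contracted by $h$, so it lies in a complete fiber of $h$.
Hence $U\subset X^\circ$.
\end{rem}

\section{Almost nef subbundles}

\subsection{Structure theorems}

\begin{thm}\label{sat}
Let $\cF\subset T_X$ be an almost nef distribution with $c_1(\cF)\neq0$.
Then Theorem \ref{core} applies to $\cD=\cF^+$ and $S=\Sing\cF$.
If $X^\circ\ne\emptyset$, there is a vector bundle $\cG$ on $Y^\circ$ with an exact sequence
$$
0\to\cF^+|_{X^\circ}\to\cF|_{X^\circ}\to f^*\cG\to0 .
$$
\end{thm}

\begin{proof}
By Lemma \ref{poslem}, $\cF^+$ is a nonzero distribution with $\Sing\cF^+\subset S$.
It is generically ample and $\operatorname{codim}S\ge2$, so Theorem \ref{core} applies.
On $X^\circ$, the quotient $\cF/\cF^+$ is the numerically flat bundle $\cQ$, which is trivial on every fiber of $f$.
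By Grauert's theorem, $\cG:=f_*(\cQ|_{X^\circ})$ is locally free and $f^*\cG=\cQ|_{X^\circ}$.
\end{proof}

\begin{thm}\label{sub}
Let $\cF\subset T_X$ be an almost nef subbundle with $c_1(\cF)\ne0$.
Then there are $f:X\to Y$, $\cG$ and $\rho$ as in Theorem \ref{main} for which \eqref{diag}, {\rm(a)} and {\rm(b)} hold.
\end{thm}

\begin{proof}
We apply Theorem \ref{sat} with $S=\emptyset$.
This gives $f$, $\cG$, the top row of \eqref{diag}, and (a).
Since $f^*\cG$ is numerically flat and $f$ is surjective, $\cG$ is numerically flat.
Since $\cF^+\subset T_{X/Y}$, the differential of $f$ induces a map $f^*\cG\to f^*T_Y$.
This map descends to $\rho$ because $f_*\cO_X=\cO_Y$.

Let $u:\PP^1\to X$ be tangent to $\cF$.
The bundle $u^*f^*\cG$ is trivial, so the composite $T_{\PP^1}\to u^*\cF\to u^*f^*\cG$ is zero.
Thus $\cF$ and $\cF^+$ have the same tangent rational curves, and (b) follows from Theorem \ref{core}.
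\end{proof}

\begin{cor}\label{cases}
Statements {\rm(1)--(4)} of Theorem \ref{main} hold.
\end{cor}

\begin{proof}
(1) If $\cF$ is integrable, it contains the Lie closure $T_{X/Y}$ of $\cF^+$.
By Lemma \ref{lie}, $T_{X/Y}$ is generically ample, so it maps to zero in $f^*\cG$.
Hence $\cF^+=T_{X/Y}$, and $f^*\cG=\cF/T_{X/Y}$ is a subbundle of $f^*T_Y$.
So $\cF$ is the preimage of $\cG$ under $df$, and integrability of $\cF$ implies that of $\cG$.

(2) By Lemmas \ref{poslem} and \ref{lie}, $T_{X/Y}$ is nef on every curve on which $\cF$ is nef.
A rationally connected manifold with nef tangent bundle has $\chi(\cO)=1$, so it is Fano by \cite[Proposition 3.10]{DPS94}.

(3) There is a dense open set $X^0$ such that $\cF$ is ample on every curve meeting $X^0$.
So $\cG=0$ and $\cF=\cF^+$.
Let $F$ be a fiber meeting $X^0$, and put $e=\dim F$.
By Lemma \ref{lie}, $T_F$ is ample on every rational curve in $F$ that meets $X^0$.
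On the normalization of such a curve it also receives a nonzero map from $T_{\PP^1}$, so its degree is at least $e+1$.
Hence $F\cong\PP^e$ by \cite[Corollary 0.4]{CMS02}.

Suppose that $r<e$.
Put $N=T_F/\cF|_F$, and fix $x\in F\cap X^0$.
On each line $l$ through $x$, both $\cF$ and $N$ are ample, and their degrees add up to $e+1$.
So $\deg N|_l$ is $e-r$ or $e-r+1$, independently of $l$.

In the first case $N|_l=\cO(1)^{\oplus(e-r)}$.
Then $T_l\to N|_l$ is zero for all $l$ through $x$, which is absurd.
In the second case
$$
\cF|_l=\cO(1)^{\oplus r},\qquad N|_l=\cO(2)\oplus\cO(1)^{\oplus(e-r-1)}.
$$
Take $l$ in a direction belonging to $\cF$ at $x$.
Then $T_l=\cO(2)\to N|_l$ vanishes at $x$, hence identically.
This gives a nonzero map $\cO(2)\to\cO(1)^{\oplus r}$, which is again absurd.

Therefore $\cF=T_{X/Y}$ is a regular foliation.
The remaining assertion of (3), and also (4), now follow from the integrable case \cite[Theorem 1.2 (3), (4)]{Iwa20}.
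\end{proof}

\subsection{The numerically flat quotient}

We write $\chi_{\rm top}$ for the topological Euler characteristic.
It is the same for all fibers of $f$.

\begin{prop}\label{inj}
In the situation of Theorem \ref{sub}, let $F$ be a fiber of $f$.
Assume that $\chi_{\rm top}(F)\ne0$, or that $\dim F-\rk\cF^+\le1$; the latter holds whenever $\dim F\le3$.
Then $\rho$ embeds $\cG$ as a subbundle of $T_Y$, and there is an exact sequence of vector bundles
$$
0\to\cF\cap T_{X/Y}\to\cF\to f^*\cG\to0 .
$$
\end{prop}

\begin{proof}
Suppose that $\rho$ kills a nonzero vector of $\cG$ at $y\in Y$, and put $F_y=f^{-1}(y)$.
As $f^*\cG$ is a subbundle of $T_X/\cF^+$, this vector gives a nowhere vanishing section of $N=T_{F_y}/\cF^+|_{F_y}$.
Then $\rk N\ge1$ and $c_{\rm top}(N)=0$, so $\chi_{\rm top}(F_y)=0$.
If $\rk N=1$, then $N$ is trivial and $F_y$ has a nonzero holomorphic $1$-form, which is impossible.
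So both assumptions fail.
Once $\rho$ is injective, \eqref{diag} gives $\cF^+=\cF\cap T_{X/Y}$.

Finally, let $\dim F\le3$.
If $\rk\cF^+=1$, then $\cF^+$ is integrable and $\dim F=1$.
Otherwise $\rk\cF^+\ge2$.
In both cases $\dim F-\rk\cF^+\le1$.
\end{proof}

\begin{cor}\label{euler}
If $\chi_{\rm top}(X)\neq0$, then every nonzero almost nef subbundle $\cF\subset T_X$ is generically ample, and its Lie closure is the relative tangent bundle of a smooth morphism with rationally connected fibers.
\end{cor}

\begin{proof}
If $\cQ=\cF/\cF^+$ were nonzero, then $c_n(X)$ would be a multiple of $c_{\rm top}(\cQ)=0$.
So $\cF=\cF^+$, and Theorem \ref{core} applies with $S=\emptyset$.
\end{proof}

\subsection{Examples}\label{examples}

\begin{ex}
The contact distribution $\cD\subset T_{\PP^{2k+1}}$, $k\geq1$, is a quotient of $\Omega_{\PP^{2k+1}}(2)$, so it is globally generated.
Let $Z$ be a smooth projective toric variety.
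On $X=\PP^{2k+1}\times Z$, the subbundle $\cF=\cD\boxplus T_Z$ is generically globally generated, hence almost nef.
It is not integrable, and it is not nef if $Z$ is the blow-up of $\PP^2$ at a point.
By Corollary \ref{euler} we have $\cF^+=\cF$.
Its Lie closure is $T_X$, so $Y$ is a point and $\cF\neq T_{X/Y}$.
\end{ex}

\begin{ex}
Let $A$ be an abelian surface with a basis $\partial_1,\partial_2$ of vector fields, and let $z$ be an affine coordinate on $\PP^1$.
On $Y=\PP^1\times A$, the fields $\partial_1+\partial_z$ and $\partial_2+z\partial_z$ span a trivial subbundle $\cG\subset T_Y$.
Put $X=\PP^1\times Y$ and $\cF=T_{\PP^1}\boxplus\cG$.
Then $f$ is the projection to $Y$, and $\cG$ is not integrable.
The Lie closure of $\cF$ drops rank along $z=\infty$.
So statement (a) is specific to the positive part.
\end{ex}

\begin{ex}
Let $E$ be an elliptic curve, let $X$ be the blow-up of $\PP^1\times E$ at a point of $\{0\}\times E$, and let $\cF$ be the foliation defined by $X\to E$.
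The field $z\partial_z$ lifts to a section of the line bundle $\cF$ with a nonzero divisor of zeros.
So $\cF$ is almost nef and $c_1(\cF)\neq0$.
Here $\Sing\cF$ is the node of the singular fiber, and $X^\circ$ is the complement of that fiber.

This surface has no smooth morphism with rationally connected fibers of positive dimension, although $T_X$ is nef on general complete intersection curves.
So in Theorem \ref{main} we can neither replace the subbundle by a saturated subsheaf nor weaken almost nefness to generic nefness.
The set $X^\circ$ can also be empty, as for the pencil of lines $\cO(1)\subset T_{\PP^2}$.
\end{ex}

We close with the point that Proposition \ref{inj} does not settle.

\begin{ques}
In Theorem \ref{main}, does $\rho$ always embed $\cG$ as a subbundle of $T_Y$?
\end{ques}

A counterexample would have fibers of dimension at least four with $\chi_{\rm top}=0$, and its positive part would have corank at least two in $T_{X/Y}$.

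\end{document}
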